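# The relation between crossing dislocations in a world crystal and Plebanski's theory of gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The equivalence of ordinary and torsional gravity is an identity between smooth defect densities. We prove a version of it for crystals with finitely many thin dislocations. Every smooth tetrad on a compact 4-dimensional region, Lorentzian or Euclidean, is a uniform limit of crystals with elementary Burgers vectors and no disclinations. The world sheets of the dislocations cross at isolated points. The Einstein action, the topological action and the torsional Plebanski action are limits of explicit sums over these points. The weights do not depend on the dislocation cores, and the error is $O(a^{1/2})$, where $a$ is the lattice constant. The full action of the crystal contains one more term, which depends on the cores and can diverge. We compute this term and construct cores for which it vanishes together with its variation. For these cores the full nonlinear action converges, and the Einstein tensor converges as a distribution.

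## 1 Introduction

In Kleinert's world crystal [1], curvature is a density of disclinations and torsion is a density of dislocations. Bennett, Das, Laperashvili and Nielsen [2] combined this picture with Plebanski's action [3]. They concluded that a crystal having only dislocations describes the same gravity as Einstein's theory. The identities behind this conclusion [4,5] concern smooth fields. A crystal has finitely many thin defects, and the torsional action is quadratic in their density. The action of the averaged crystal therefore need not be the limit of the actions of the crystals.

For disclinations the corresponding problem is solved by Regge's action [6] and the Riemannian convergence theorem of Cheeger, Müller and Schrader [7]. For dislocations, Pereira and Vargas [8] heuristically proposed a sum over single defect surfaces. Simplicial Einstein–Cartan actions were constructed in Refs. [9,10]. Recently Roy and Otalora [11] showed that the sum of Ref. [8] vanishes for the flat Friedmann universe, and recovered the correct action of that universe from cross terms between defects. They left anisotropic and spatially curved geometries open. Rigorous geometric limits of dislocated bodies are known in two dimensions [12,13], where the Einstein action is topological. Limits of quantized dislocation lines with a line tension are known in three dimensions [14].

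Here we treat an arbitrary 4-dimensional tetrad, with no symmetry or weak-field assumption. We find that the dislocation counterpart of Regge's action is a sum over the *crossing points* of world sheets:

$$I_{GR}=a^2\sum_p w_p+O(a^{1/2}).$$

The weight $w_p$ depends only on the two Burgers vectors, the two tangent planes and the tetrad at $p$. We also construct crystals whose own action and Einstein tensor converge. To our knowledge both results are new. They are collected in the Theorem at the end of Section 4.

## 2 The structure of dislocations in a crystal

Let $M$ be a compact 4-manifold, possibly with boundary, carrying a smooth tetrad $\theta^I$. The flat metric $\eta_{IJ}$ is Lorentzian or Euclidean, and $M$ is oriented by ${\rm vol}=\theta^0\wedge\theta^1\wedge\theta^2\wedge\theta^3$. In estimates, norms and distances refer to the positive metric $\sum_I\theta^I\otimes\theta^I$. The constants $c,C>0$ never depend on the number of dislocations.

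### 2.1 A single dislocation

A *dislocated crystal* with lattice constant $a$ is a smooth tetrad $\vartheta$ together with a closed set $\mathcal K$, the union of the cores, such that

$$\vartheta=dz\quad\text{on }M\setminus\mathcal K,\qquad z:M\setminus\mathcal K\to\mathbb R^4/a\mathbb Z^4 .$$

Outside the cores the metric is exactly flat and the rotational holonomy is trivial, so there are no disclinations. All Burgers vectors $\oint\vartheta$ lie in $a\mathbb Z^4$.

We describe the Volterra insertion of one atomic half-layer by a 1-form, in the spirit of Ref. [15]. Let $\psi\ge0$ be a smooth even function with integral 1 and support in $[-\frac12,\frac12]$, and put $\chi(y)=\int_{-\infty}^y\psi$. Take a map $Y=(Y^1,Y^2):M\to\mathbb R^2$, a width $\rho$, and a vector $b$ equal to plus or minus a basis vector of $\mathbb Z^4$. Define

$$\alpha=b\,\chi(Y^1/\rho)\,d\chi(Y^2/\rho)+\rho^{-1}e(x,Y/\rho).\tag{1}$$

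The *core shape* $e(x,y)$ is an $\mathbb R^4$-valued 1-form on $M$, smooth in $(x,y)$ and supported in $y\in(-1,1)^2$. We call the core *plain* if $e=0$. The world sheet is $\mathcal Z=\{Y=0\}$, and its core is $\mathcal K=\{|Y^1|,|Y^2|\le\rho\}$.

Outside the core, $\alpha=b\,dz$, where $z=\chi(Y^2/\rho)$ for $Y^1>0$ and $z=0$ for $Y^1\le0$. This $z$ is smooth modulo 1, because $\chi(Y^2/\rho)$ is 0 or 1 near the interface. Thus $a\alpha$ describes a dislocation with Burgers vector $ab$.

With $T=dY^1\wedge dY^2$, the dislocation density is

$$d\alpha=\rho^{-2}\Gamma(x,Y/\rho)+\rho^{-1}(d_xe)(x,Y/\rho),\tag{2}$$

$$\Gamma=\psi(y^1)\psi(y^2)\,bT+dY^1\wedge\frac{\partial e}{\partial y^1}+dY^2\wedge\frac{\partial e}{\partial y^2}.$$

Its flux is independent of the core shape:

$$\int\Gamma(x,y)\,d^2y=bT.\tag{3}$$

### 2.2 Dislocations in the 4-dimensional crystal

Choose an embedding $Z:M\to\mathbb R^m$. The differentials of its components span the cotangent spaces, so $\theta^I=f^I\cdot dZ$ for some smooth $f^I:M\to\mathbb R^m$. Adjoining the $f^I$ to $Z$ and rescaling, we obtain an embedding $X:M\to\mathbb R^D$ and constant matrices $\Theta^I$ with

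$$\theta^I=X\cdot\Theta^I dX,\qquad |X|\le\tfrac12 .\tag{4}$$

As in Crofton's integral geometry, we cut $M$ by random planes. Choose a label $\gamma=(I,u,v)$, with $u,v$ in the unit ball of $\mathbb R^D$, with probability density proportional to $|u\cdot\Theta^Iv|$. Let $b$ be the $I$-th basis vector times the sign of $u\cdot\Theta^Iv$. Independently choose $t$ uniformly in $[-1,1]^2$, and set

$$Y=(u\cdot X-t^1,\;v\cdot X-t^2).\tag{5}$$

The core shape may depend on $\gamma$, with uniform bounds on it and its derivatives in $x,y$. It does not depend on $t$ or $\rho$.

The second moment of the ball is a multiple of the identity. Hence (4) gives, for a constant $\ell>0$,

$$\mathbb E\,[\,b\,(u\cdot X)\,d(v\cdot X)]=\frac4\ell\,\theta,\qquad \mathbb E\,[bT]=\frac4\ell\,d\theta .\tag{6}$$

Take $n\ge4$ independent layers $\alpha_j$ and define

$$\theta_n=a\sum_{j=1}^n\alpha_j-\frac\ell4\,d\,\mathbb E[\,b\,v\cdot X],\qquad a=\frac\ell n,\qquad\rho=n^{-5/9}.\tag{7}$$

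The cores are then wide compared with $a$ and narrow compared with the spacing $n^{-1/2}$ of the sheets.

Let $N$ be $\rho^{-2}$ times the indicator function of a core. For any $\rho\le\frac12$,

$$|d\alpha|\le CN,\qquad \mathbb E N(x)=1,\qquad \mathbb E[N(x)N(x')]\le\frac{C}{{\rm dist}(x,x')^2}.\tag{8}$$

To prove the last bound, suppose that both points lie in the core. Then $u\cdot(X(x)-X(x'))$ and $v\cdot(X(x)-X(x'))$ are at most $2\rho$ in modulus. This has probability at most $C\rho^2/{\rm dist}(x,x')^2$, since $X$ is an embedding and $(u,v)$ has bounded density. Given $\gamma$, the event $x\in\mathcal K$ has probability $\rho^2$, and the bound follows.

We now show that $\theta_n\to\theta$. The average over $t$ of the first term in (1) is $\frac14b\,(1+u\cdot X)\,d(v\cdot X)$, and the average of the second is $O(\rho)$. Therefore $\mathbb E\theta_n=\theta+O(\rho)$.

At a fixed point, $|\alpha|\le C/\rho$, and $\alpha\ne0$ with probability at most $\rho$. Its variance is thus at most $C/\rho$. Bernstein's inequality gives

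$$\mathbb P\big(|\theta_n(x)-\mathbb E\theta_n(x)|>s\big)\le C\exp(-cn\rho s^2),\qquad 0<s\le1 .$$

The first derivatives of $\theta_n$ are always bounded by $Cn^2$. It is therefore enough to apply this inequality on a net of mesh $n^{-3}$, which has $O(n^{12})$ points. We conclude that the event

$$\Omega_n:\qquad\sup_M|\theta_n-\theta|\le\varepsilon_n=Cn^{-2/9}\sqrt{\log n}\tag{9}$$

has probability tending to 1. For large $n$, on this event, $\theta_n$ is invertible and is a dislocated crystal. The expected volume fraction of its cores is at most $n\rho^2=n^{-1/9}$.

## 3 Plebanski formulation of gravity

For a vector-valued 2-form $\tau^I=\frac12\tau^I{}_{JK}\theta^J\wedge\theta^K$, put

$$Q_\theta(\tau)=\Big(-\tfrac14\tau_{IJK}\tau^{IJK}-\tfrac12\tau_{IJK}\tau^{JIK}+\tau^J{}_{JI}\,\tau_K{}^{KI}\Big){\rm vol}.\tag{10}$$

We use the same letter for a quadratic form and its symmetric bilinear form. Let $\omega$ be the Levi-Civita connection. The standard teleparallel identities [16] are

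$$Q_\theta(d\theta)=-\tfrac12\epsilon_{IJKL}\,\theta^I\wedge\theta^J\wedge(\omega\wedge\omega)^{KL},$$

$$R\,{\rm vol}=Q_\theta(d\theta)+d\big(\tfrac12\epsilon_{IJKL}\,\theta^I\wedge\theta^J\wedge\omega^{KL}\big).\tag{11}$$

Varying the tetrad by a field $\xi$ supported in the interior gives the Einstein tensor:

$$-2\int G^\mu{}_I\,\xi^I_\mu\,{\rm vol}=\int\big[2Q_\theta(d\theta,d\xi)+\dot Q_\theta(d\theta;\xi)\big].\tag{12}$$

Here $\dot Q_\theta(\tau;\xi)$ is the derivative of $Q_{\theta+s\xi}(\tau)$ at $s=0$, with the 2-form $\tau$ held fixed. Rescaling $\theta$ does not change $Q_\theta(\tau)$, so $\dot Q_\theta(\tau;\theta)=0$.

In Ref. [2] the chiral theory is obtained by setting the anti-self-dual 2-forms to zero. An invertible tetrad does not allow this, since these forms square to a nonzero multiple of the volume. We follow Tung and Jacobson [5] and set only the anti-self-dual *connection* to zero.

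Let the internal duality have eigenvalues $\pm\iota$, with $\iota=i$ in the Lorentzian case and $\iota=1$ in the Euclidean case. For a self-dual connection $A$, the torsion is $S^I=d\theta^I+A^I{}_J\wedge\theta^J$. By the Nieh–Yan identity [4], $S^I\wedge S_I$ differs by an exact form from $\theta_I\wedge\theta_J\wedge F^{IJ}(A)$. The latter is Plebanski's Lagrangian with its constraint solved.

To eliminate $A$, consider the quadratic form on connection 1-forms

$$q(B)=(B\wedge\theta)^I\wedge(B\wedge\theta)_I=(B\wedge B)_{IJ}\wedge\theta^I\wedge\theta^J .$$

The two chiralities commute, so they are orthogonal for $q$. Hence

$$S^I\wedge S_I=q(A-\omega^+)+q(\omega^-),$$

$$d\theta^I\wedge d\theta_I=q(\omega^+)+q(\omega^-),\qquad Q_\theta(d\theta)=\iota\,[q(\omega^-)-q(\omega^+)].$$

The stationary value of $S^I\wedge S_I$ in $A$ is $q(\omega^-)$. The ordinary, topological and torsional actions are therefore

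$$I_{GR}=\int Q_\theta(d\theta),\qquad I_T=\int d\theta^I\wedge d\theta_I,\qquad I_S=2\int S^I\wedge S_I=I_T+\iota^{-1}I_{GR}.\tag{13}$$

We omit the cosmological term. It and its variation are continuous under uniform convergence of tetrads, so it can be restored throughout.

Two special values of $Q$ will be needed. Let $\langle\cdot,\cdot\rangle$ be the pairing of forms defined by the spacetime metric, and put $\beta=b_I\theta^I$. For any 2-form $T$, Eq. (10) gives

$$Q_\theta(bT)=-\tfrac12\langle\beta\wedge T,\beta\wedge T\rangle\,{\rm vol}.\tag{14}$$

Thus a single plain dislocation contributes only through its screw component, as found in Refs. [8,11].

Next, let $k$ be a covector, let $e_I=e_{IJ}\theta^J$, and let $s$ be the symmetric part of $e_{IJ}$. Substituting $\tau_{IJK}=k_Je_{IK}-k_Ke_{IJ}$ in (10), we get

$$Q_\theta(k\wedge e)/{\rm vol}=k^2[({\rm tr}\,s)^2-{\rm tr}\,s^2]+2\,(sk)\cdot(sk)-2\,(k\cdot sk)\,{\rm tr}\,s .$$

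For $k^2\ne0$, let $s_\perp$ be the restriction of $s$ to $k^\perp$. The expression then takes the Fierz–Pauli form

$$Q_\theta(k\wedge e)=k^2\big[({\rm tr}\,s_\perp)^2-{\rm tr}\,s_\perp^2\big]{\rm vol}.\tag{15}$$

Since $k^\perp$ is 3-dimensional, the bracket is a nondegenerate and indefinite quadratic form in $s_\perp$.

## 4 Torsion

Let $P_\vartheta(\tau,\tau')$ be any symmetric bilinear form with values in 4-forms, depending smoothly on the point and on the value of the tetrad $\vartheta$. This covers the three Lagrangians in (13) and the last term of (12).

### 4.1 The sum over crossings

Consider two layers, and write $(Y_1,Y_2)=\Phi(x)-t$ with $t\in[-1,1]^4$. The Jacobian $\Delta$ of $\Phi$ is given by $T_1\wedge T_2=\Delta\,{\rm vol}$. By Sard's theorem, the two sheets almost surely meet transversally at finitely many interior points. Define

$$h_{ij}=\sum_{p\in\mathcal Z_i\cap\mathcal Z_j}\frac{P_\theta(b_iT_i,b_jT_j)}{|\Delta|\,{\rm vol}},\qquad W_n[P]=a^2\sum_{i\ne j}h_{ij}.\tag{16}$$

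For the actions (13), this is $a^2\sum_pw_p$, with each crossing counted once and

$$w^{GR}=\frac{2\langle b\lrcorner T,\,b'\lrcorner T'\rangle-\langle b'\lrcorner T,\,b\lrcorner T'\rangle-(b\cdot b')\langle T,T'\rangle}{|\Delta|},$$

$$w^T=2\,(b\cdot b')\,{\rm sgn}\,\Delta,\qquad w^S=w^T+\iota^{-1}w^{GR}.\tag{17}$$

These weights are unchanged by positive rescalings of $T$ and $T'$, so they involve only the oriented tangent planes.

For example, in Euclidean signature let $b,b'$ point along the axes 1 and 2, and take $T=\theta^1\wedge\theta^0$ and $T'=\theta^2\wedge(\cos\varphi\,\theta^0+\sin\varphi\,\theta^3)$ with $0<\varphi<\pi$. Both dislocations are of edge type, so (14) vanishes for each. Their crossing has weight $w^{GR}=2\cot\varphi$.

The weight is unbounded for nearly tangent sheets, so we first estimate how often this occurs. At any $x$, the four covectors $k_1,\dots,k_4$ forming $d\Phi$ have a joint density with uniformly bounded size and support. Integrating over $k_4$ first gives

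$$\mathbb P(|\Delta(x)|\le\kappa)\le C\kappa\int_{|k_i|\le C}\frac{dk_1dk_2dk_3}{|k_1\wedge k_2\wedge k_3|}\le C\kappa .\tag{18}$$

The integral converges because its denominator is a product of distances to subspaces of codimensions 4, 3 and 2. In particular, almost surely $\Delta\ne0$ almost everywhere.

We use the area formula

$$\int_{\mathbb R^4}\sum_{\Phi(p)=t}\frac{f(p)}{|\Delta(p)|}\,d^4t=\int_{\Delta\ne0}f\,{\rm vol}.$$

It shows that $h_{12}$ is integrable, with average $\frac1{16}\int P_\theta(b_1T_1,b_2T_2)$ over $t$. Independence and (6) now give the exact relation

$$\mathbb E\,W_n[P]=\Big(1-\frac1n\Big)\int P_\theta(d\theta).\tag{19}$$

To bound the fluctuations, let $h^\kappa_{ij}$ be the part of the sum (16) with $|\Delta|>\kappa$. The area formula and (18) give $\mathbb E|h_{12}-h_{12}^\kappa|\le C\kappa$. Regarding $\rho$ for the moment as a free parameter, we have almost surely

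$$|h^\kappa_{12}|\le C\liminf_{\rho\to0}\int_{|\Delta|>\kappa}N_1N_2\,{\rm vol},$$

since a transversal crossing contributes $16/|\Delta|$ to the limit. By Fatou's lemma and (8),

$$\mathbb E|h^\kappa_{12}h^\kappa_{13}|\le C\iint{\rm dist}(x,x')^{-2}\le C .$$

For $\mathbb E(h_{12}^\kappa)^2$ we split the corresponding double integral at ${\rm dist}(x,x')=c\kappa$.

- In the far part, (8) bounds the expected integrand by $C\,{\rm dist}(x,x')^{-4}$. This contributes $O(1+|\log\kappa|)$.
- In the near part, $|\Delta(x)|>\kappa$ and $\Phi$ has bounded $C^2$ norm. For small $c$, the map $\Phi$ is thus injective on the ball of radius $c\kappa$ about $x$, with $|\Delta|\ge\kappa/2$ there. The integral over $x'$ is at most $32/\kappa$, and the remaining integral has bounded mean.

Hence $\mathbb E(h^\kappa_{12})^2\le C/\kappa$. Terms with disjoint pairs of indices are independent, as in Hoeffding's theory of U-statistics [17]. The truncated sum therefore has variance at most $Ca^4(n^3+n^2/\kappa)$. Choosing $\kappa=1/n$ and using (19), we obtain

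$$\mathbb E\,\Big|W_n[P]-\int P_\theta(d\theta)\Big|\le Ca^{1/2}.\tag{20}$$

One can also evaluate the weights with the crystal's own tetrad $\theta_n$. On $\Omega_n$ this changes $W_n$ by at most $C\varepsilon_na^2\sum_p|\Delta(p)|^{-1}$, which has mean $O(\varepsilon_n)$. The limit is unchanged.

### 4.2 The action of the crystal

We now compare $W_n$ with $\int P_{\theta_n}(d\theta_n)$. Write $U_n\approx U_n'$ if $\mathbb E[1_{\Omega_n}|U_n-U'_n|]\to0$.

By (8), $\mathbb E|d\theta_n|^2\le Ca^2(n^2+n\rho^{-2})\le Cn^{1/9}$. Since $\varepsilon_nn^{1/9}\to0$, we may replace $\theta_n$ by $\theta$ in the coefficients:

$$\int P_{\theta_n}(d\theta_n)\approx a^2\sum_{i\ne j}\int P_\theta(d\alpha_i,d\alpha_j)+a^2\sum_j\int P_\theta(d\alpha_j).\tag{21}$$

*Mutual terms.* The terms containing $d_xe$ are bounded by $C\rho N_iN_j$ and have total mean $O(\rho)$. For the remaining term, fix two labels. For $y=(y_1,y_2)\in[-1,1]^4$ put

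$$g_y(t)=\sum_{\Phi(p)=t}\frac{P_\theta\big(\Gamma_1(p,y_1),\Gamma_2(p,y_2)\big)}{|\Delta|\,{\rm vol}} .$$

The area formula gives $\|g_y\|_{L^1(\mathbb R^4)}\le C$. Together with (3), it also gives

$$\rho^{-4}\int P_\theta\big(\Gamma_1(x,Y_1/\rho),\Gamma_2(x,Y_2/\rho)\big)=\int g_y(t+\rho y)\,d^4y,\qquad h_{12}=\int g_y(t)\,d^4y .$$

Translations are continuous in $L^1$. By dominated convergence in $y$ and in the labels, the mean absolute difference of these two expressions tends to zero. The first sum in (21) is thus $\approx W_n[P]$ for every core shape.

*Self terms.* We have $|P_\theta(d\alpha)|\le C\rho^{-2}N$, and $\mathbb E(\int N\,{\rm vol})^2\le C$ by (8). The second sum in (21) consists of independent terms, so its standard deviation is at most $Cn^{1/2}a^2\rho^{-2}=O(n^{-7/18})$. Averaging (2) over $t$ shows that its mean is

$$\frac{\ell^2}{4n\rho^2}\int\sigma_P+O\Big(\frac1{n\rho}\Big),\qquad \sigma_P(x)=\mathbb E\int P_\theta\big(\Gamma(x,y)\big)\,d^2y .$$

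We have proved that

$$\int P_{\theta_n}(d\theta_n)\approx W_n[P]+\frac{\ell^2}4\,n^{1/9}\int\sigma_P .\tag{22}$$

The same estimates bound the mean error in (22) on $\Omega_n$ by $C\|P\|_{C^1}$, uniformly for large $n$, with the norm taken near $\theta$.

The last term resembles the backreaction of short gravitational waves [18]. For plain cores in Euclidean signature, (14) gives

$$\sigma_Q=-\tfrac12\Big(\int\psi^2\Big)^2\,\mathbb E|\beta\wedge T|^2\,{\rm vol}<0 .$$

In that case $I_{GR}[\theta_n]\to-\infty$ in probability, although $\theta_n\to\theta$.

This obstruction is not peculiar to our ensemble. Consider any Euclidean crystal with $d\vartheta=\sum_jb_jS_j$, where the 2-form $S_j$ is supported in the core $\mathcal K_j$. Eq. (14) and the Cauchy–Schwarz inequality give, in the metric of $\vartheta$,

$$\sum_j\int Q_\vartheta(b_jS_j)\le-\frac{\big(\int|\vartheta_I\wedge d\vartheta^I|\,{\rm vol}\big)^2}{2\sum_j{\rm vol}\,\mathcal K_j}.\tag{23}$$

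If $\vartheta\to\theta$ uniformly with $\int|d\vartheta|$ bounded, then $\vartheta_I\wedge d\vartheta^I$ converges weakly to $\theta_I\wedge d\theta^I$. Unless this limit vanishes, the self terms diverge as the total core volume shrinks. If the cores are disjoint, the left side of (23) is the whole action, so no positive value of $I_{GR}$ can be reached.

### 4.3 Cancellation of the core term

We now choose the core shape so that $\sigma_P=0$ both for $P=Q$ and for all $P=\dot Q(\cdot\,;\xi)$. The method follows Nash's idea of correcting a quadratic error by fine oscillations [19], with Tartar's use of the admissible directions $k\wedge e$ [20].

Let $\Xi_1,\dots,\Xi_{15}$ be a basis of the traceless $4\times4$ matrices, and put

$$\mathcal Q(\tau)=\big(Q_\theta(\tau),\ \dot Q_\theta(\tau;\Xi_1\theta),\ \dots,\ \dot Q_\theta(\tau;\Xi_{15}\theta)\big)/{\rm vol}\ \in\mathbb R^{16}.$$

In tetrad components this quadratic map does not depend on $x$. Since $\dot Q_\theta(\tau;\theta)=0$, it is enough to solve

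$$\mathbb E\int\mathcal Q\big(\Gamma(x,y)\big)\,d^2y=0\qquad\text{for all }x.\tag{24}$$

**Lemma.** *The vectors $\mathcal Q(k\wedge e)$ with $k^2\ne0$ generate $\mathbb R^{16}$ as a convex cone.*

*Proof.* Otherwise they lie in a closed half-space. There are then a number $c_0$ and a traceless $\Xi$, not both zero, such that

$$H_k(e)=c_0\,Q_\theta(k\wedge e)+\dot Q_\theta(k\wedge e;\Xi\theta)\ge0$$

for all $e$ and all non-null $k$.

Let $\lambda_{IJ}$ be antisymmetric, and put $\theta_s=(1+s\Xi)\theta$. By (15), $Q_{\theta_s}(k\wedge\lambda\theta_s,k\wedge e)=0$ for all $e$ and small $s$. This identity and its derivative at $s=0$ give

$$H_k(\lambda\theta,e)=-Q_\theta(k\wedge\lambda\Xi\theta,\;k\wedge e).\tag{25}$$

For $e=\lambda\theta$ the right side vanishes, again by (15). A null vector of a semidefinite form lies in its kernel, so (25) vanishes for every $e$. The nondegeneracy in (15) now shows that the symmetric part of $\lambda\Xi$ vanishes on $k^\perp$.

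Every non-null vector is orthogonal to some non-null $k$. By continuity, $z\cdot\lambda\Xi z=0$ for all $z$ and all antisymmetric $\lambda$. This means $z\wedge\Xi z=0$ for all $z$, so $\Xi$ is a multiple of the identity. Being traceless, it is zero. Finally $c_0=0$, since (15) is indefinite. This is a contradiction. ∎

By the Lemma, finitely many vectors $\mathcal Q(k_r\wedge e_r)$ already generate $\mathbb R^{16}$ as a cone. Equivalently, the origin is interior to their convex hull, a property stable under small perturbations. We regard $k_r,e_r$ as fields with constant tetrad components. Scale the $k_r$ down so that, at every $x$, each equals $u\cdot dX$ for some $|u|<\frac12$.

Let $\phi$ be a smooth function on $\mathbb R^4$, supported in a ball of small radius $\delta$ about the origin, with $\phi(0)>0$. Using tetrad components, put

$$m_r(x,\gamma)=\phi(dY^1-k_r)\,\phi(dY^2-k_r).$$

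The density of the labels is positive almost everywhere, so $\mathbb E\,m_r^2>0$ at every $x$.

Choose smooth functions $\zeta_r(y)$ with disjoint supports in $(-1,1)^2\setminus[-\frac12,\frac12]^2$. Take each radial about its own centre and normalized by $\int\partial_i\zeta_r\,\partial_j\zeta_r\,d^2y=\delta_{ij}$. We look for the core shape in the form

$$e=\sum_r\sqrt{\mu_r(x)}\;m_r(x,\gamma)\,\zeta_r(y)\,e_r,\qquad\mu_r>0.\tag{26}$$

The supports in $y$ are disjoint from each other and from that of the plain term. There are thus no cross terms, and (24) becomes the linear equation

$$\sum_r\mu_rV_r=-\Big(\int\psi^2\Big)^2\,\mathbb E\,\mathcal Q(bT),\qquad V_r=\mathbb E\Big[m_r^2\big(\mathcal Q(dY^1\wedge e_r)+\mathcal Q(dY^2\wedge e_r)\big)\Big].\tag{27}$$

The vectors $V_r(x)$ are smooth, and $V_r/(2\mathbb E m_r^2)=\mathcal Q(k_r\wedge e_r)+O(\delta)$ uniformly. Fix $\delta$ so small that they generate $\mathbb R^{16}$ as a cone at every $x$.

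Then (27) has a strictly positive solution at each point: write its right side minus $\sum_rV_r$ as a nonnegative combination of the $V_r$. This solution extends smoothly and positively to a neighbourhood, by solving for the coefficients of 16 independent $V_r$ and holding the others fixed. A partition of unity gives smooth positive $\mu_r$ on $M$. We call the resulting cores *balanced*.

For balanced cores, $\sigma_P=0$ when $P=fQ$ for any smooth function $f$, and when $P=\dot Q(\cdot\,;\xi)$ for any $\xi$. It also vanishes for $P(\tau)=\tau^I\wedge\tau_I$, because at each $y$ the form $\Gamma$ is of the type $k\wedge e$. In all these cases, (20) and (22) give

$$\int P_{\theta_n}(d\theta_n)\approx\int P_\theta(d\theta).\tag{28}$$

The other term in (12) is linear in $d\theta_n$. So is the exact term in (11), after multiplication by a test function $f$ and integration by parts. In these terms we replace $\theta_n$ by $\theta$ in the coefficients, at a cost $O(\varepsilon_n\int|d\theta_n|)$ with mean $O(\varepsilon_n)$. We then move the derivative off $\theta_n-\theta$ by Stokes' theorem and apply (9). Thus the scalar curvature and the Einstein tensor converge, in the sense of $\approx$, against each test field.

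It remains to choose one sequence that works for all test fields. In finitely many charts, take cut-off Fourier modes $\xi_m$, $m\in\mathbb Z^4$, for each component, and let $E_n(\xi_m)$ be the errors in the weak expressions above. Their mean absolute values on $\Omega_n$ tend to zero and are bounded by $C(1+|m|)^2$. Dominated convergence gives

$$\sum_m(1+|m|)^{-7}|E_n(\xi_m)|\approx0 .$$

This sum controls every smooth test field, since its Fourier coefficients decay rapidly. By Markov's inequality, we can choose a realization in $\Omega_n$ for each large $n$ so that this sum, the core volume and the remaining errors tend to zero, while the three crossing sums obey the bound in (20) with a larger constant. We have proved the following.

**Theorem.** *Let $\theta$ be any smooth Lorentzian or Euclidean tetrad on a compact 4-manifold, possibly with boundary. There is a sequence of dislocated crystals $\theta_n$, with lattice constants $a\to0$, finitely many dislocations with elementary Burgers vectors, and no disclinations, such that:*

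1. *$\theta_n\to\theta$ uniformly, and the total volume of the cores tends to zero.*

2. *Each action $I=I_{GR},I_T,I_S$ satisfies*
$$I[\theta]=a^2\sum_pw_p+O(a^{1/2}),$$
*where $p$ runs over the crossings of the world sheets and $w_p$ is given by (17). The sum has the same limit if the weights are evaluated with $\theta_n$.*

3. *$I[\theta_n]\to I[\theta]$ for all three actions. In the interior of $M$, the densities $R\,{\rm vol}$ and $G^\mu{}_I\,{\rm vol}$ of the crystals converge as distributions to those of $\theta$. In particular, $\theta$ solves the vacuum Einstein equations if and only if the Einstein densities of the crystals tend to zero.*

*Statements 1 and 2 can be achieved with any core shape, and all three with balanced cores.*

## 5 Summary and Conclusions

We have extended the equivalence of ordinary and torsional gravity from smooth densities to crystals with individual dislocations. In Section 2 an arbitrary tetrad was approximated by inserting atomic half-layers. In Section 3 the ordinary, topological and torsional actions were written as quadratic forms in the dislocation density.

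In Section 4 these actions were recovered from the crossing points of the world sheets. In Lorentzian signature the Plebanski weight $w^S$ is complex. Its real part counts intersections, and its imaginary part gives minus the Einstein action. The cross terms found in Ref. [11] for one cosmological model thus account for the whole action of every tetrad. The contribution of single sheets, by contrast, depends on their cores. It diverges for plain Euclidean cores and can be cancelled together with its variation.

The result is a classical approximation theorem. The ensemble and the balanced cores are built from the given tetrad, the cores are many lattice spacings wide, and their contribution cancels on average rather than sheet by sheet. Einstein's equations are recovered only in the weak limit. We have not shown that any dynamics of the crystal selects balanced cores, and we have not treated Kleinert's intermediate gauges, in which both types of defects are present.

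## References

[1] H. Kleinert, *New gauge symmetry in gravity and the evanescent role of torsion*, arXiv:1005.1460.

[2] D.L. Bennett, C.R. Das, L.V. Laperashvili and H.B. Nielsen, *The relation between the model of a crystal with defects and Plebanski's theory of gravity*, arXiv preprint (September 2012).

[3] J.F. Plebanski, J. Math. Phys. **18** (1977) 2511.

[4] H.T. Nieh and M.L. Yan, J. Math. Phys. **23** (1982) 373.

[5] R.S. Tung and T. Jacobson, *Spinor one-forms as gravitational potentials*, gr-qc/9502037.

[6] T. Regge, Nuovo Cim. **19** (1961) 558.

[7] J. Cheeger, W. Müller and R. Schrader, Commun. Math. Phys. **92** (1984) 405.

[8] J.G. Pereira and T. Vargas, Class. Quant. Grav. **19** (2002) 4807, gr-qc/0208036.

[9] J. Schmidt and C. Kohler, Gen. Rel. Grav. **33** (2001) 1799, gr-qc/0103111.

[10] R. Yan, Y. Ding, Y. Ma and C. Zhang, *Dynamics of Regge calculus with torsion*, arXiv:2610.00593.

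[11] R. Roy and G. Otalora, *Discrete teleparallel quantum cosmology*, arXiv:2612.51003.

[12] R. Kupferman and C. Maor, J. Geom. Mech. **7** (2015) 361; M. Epstein, R. Kupferman and C. Maor, arXiv:1902.02410.

[13] E. Olami and R. Kupferman, *Homogenization of edge-dislocations as a weak limit of de-Rham currents*, arXiv:1810.12359.

[14] M. Fortuna and A. Garroni, *Homogenization of line tension energies*, arXiv preprint.

[15] M. Epstein and R. Segev, *Geometric aspects of singular dislocations*, arXiv:1208.4215.

[16] R. Aldrovandi and J.G. Pereira, *Teleparallel Gravity: An Introduction*, Springer, 2013.

[17] W. Hoeffding, Ann. Math. Statist. **19** (1948) 293.

[18] G.A. Burnett, J. Math. Phys. **30** (1989) 90.

[19] J. Nash, Ann. Math. **60** (1954) 383.

[20] L. Tartar, *Compensated compactness and applications to partial differential equations*, in Heriot-Watt Symposium IV, Pitman, 1979.
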